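\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Blow-up in a reacting binary electrolyte]{Blow-up of concentrations and fluid velocity\\ in a reacting binary electrolyte}
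\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Nernst--Planck--Poisson system for one cation and one anion with arbitrary unequal constant diffusivities. The ions take part, together with neutral species, in reversible bimolecular reactions in detailed balance. Solutions are known to stay smooth if either the reactions or the charges are removed. We show that the two together can produce blow-up in finite time, in every smooth bounded domain. For the coupling with the Navier--Stokes equations at large viscosity, we obtain unforced solutions with smooth compactly supported data whose velocity blows up at Leray's self-similar rate. The collapse is driven by the Maxwell stress of a tangential electric field. No radial self-similar profile exists.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

The aim of this paper is to construct singularities for the simplest electrolyte, a salt with two ions, when it takes part in chemical reactions. We use the Nernst--Planck--Poisson system (NPP) in the normalization of Bothe, Fischer, Pierre and Rolland \cite{BFPR}. The species are $X_0,\dots,X_P$. The cation $X_1$ has charge $z_1=1$, the anion $X_2$ has charge $z_2=-1$, and $z_i=0$ for all other species. The concentrations $c_i$ and the potential $\Phi$ satisfy
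\begin{equation}\label{NPP}
\pa_tc_i-d_i\dv(\nabla c_i+z_ic_i\nabla\Phi)=f_i(c),\qquad -\Delta\Phi=\rho:=c_1-c_2,
\end{equation}
with constants $d_i>0$. On the boundary of a bounded connected smooth domain $\Omega\subset\R^3$, with outer normal $\mathbf n$, we impose
\begin{equation}\label{BC}
\pa_{\mathbf n}c_i+z_ic_i\pa_{\mathbf n}\Phi=0,\qquad \pa_{\mathbf n}\Phi+\tau\Phi=\xi ,
\end{equation}
where $\tau,\xi\in C^\infty(\pa\Omega)$, $\tau\ge0$ and $\tau\not\equiv0$.

The production terms come from an \emph{admissible network}. By this we mean real numbers $\mu_i$ and finitely many reactions $X_a+X_b\rightleftharpoons X_{a'}+X_{b'}$ with $z_a+z_b=z_{a'}+z_{b'}$, each running at the mass-action rate
\begin{equation}\label{rate}
k\big(c_ac_b-e^{\mu_{a'}+\mu_{b'}-\mu_a-\mu_b}\,c_{a'}c_{b'}\big),\qquad k>0 .
\end{equation}
Then $f$ is quadratic, homogeneous and quasi-positive, and
\[
\sum_if_i=0,\qquad \sum_iz_if_i=0,\qquad \sum_if_i\,(\log c_i+\mu_i)\le0 .
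\]
Hence the total mass and the total charge are conserved, and the free energy
\[
\sum_i\int_\Omega c_i(\log c_i+\mu_i-1)+\frac12\int_\Omega|\nabla\Phi|^2+\frac12\int_{\pa\Omega}\tau\Phi^2
\]
is nonincreasing.

In \cite{BFPR} the free energy is used to obtain global weak solutions in any dimension, for any number of ions and bounded $f$. The authors point out that physically relevant reactions are unbounded, and they leave regularity and uniqueness open. Each of the following simplifications of \eqref{NPP} is known to be globally regular.
\begin{enumerate}[label=$(\roman*)$]
\item The space dimension is two and the reactions are at most quadratic; see Gajewski and Gr\"oger \cite{GG} and Glitzky and H\"unlich \cite{GH}.
\item There are two ions and no reactions. In three dimensions an $L^2$-estimate gives global smooth solutions for arbitrary diffusivities, even when a Stokes flow is added; see \cite{GG}, Constantin, Ignatova and Lee \cite{CIL} and, for the conditions \eqref{BC}, Lee \cite{Lee}.
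\item There are no charges. Mass-conserving quadratic systems have global classical solutions in every dimension and for arbitrary diffusivities; see Kanel' \cite{Kan}, Caputo, Goudon and Vasseur \cite{CGV}, Souplet \cite{Sou}, and Fellner, Morgan and Tang \cite{FMT}.
\end{enumerate}
System \eqref{NPP} is just the combination of $(ii)$ and $(iii)$. We show that this combination is not globally regular.

We write $r=|y|$, $\jy=(1+r^2)^{1/2}$ and $w=\jy^{-2}$. The notation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. We put $\Lambda=1+\frac12y\cdot\nabla$, $G=1/(4\pi r)$ and $\cE\rho=\nabla G*\rho$. The Leray projection is $\mathbb P$.

\begin{theorem}\label{th1}
Let $d_1,d_2>0$ with $d_1\ne d_2$. There are finitely many neutral species with constant diffusivities, an admissible network, and smooth functions $V_i\asymp w$ on $\R^3$ with the following property. For all $\Omega,\tau,\xi$ as above and every $x_0\in\Omega$, there are $T>0$ and a solution of \eqref{NPP}--\eqref{BC} with $0<c_i\in C^\infty([0,T)\times\overline\Omega)$ such that
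\begin{equation}\label{asym}
\lim_{t\to T}\ \sup_x\Big|(T-t)\,c_i(t,x)-V_i\Big(\frac{x-x_0}{\sqrt{T-t}}\Big)\Big|=0\qquad\text{for all }i.
\end{equation}
In particular $\|c_i(t)\|_{L^p(\Omega)}\to\infty$ for all $i$ and all $p\ge3/2$.
\end{theorem}

We explain the obstacle which is specific to two ions, and how it is overcome. Set
\begin{equation}\label{beta}
\beta=\frac{d_1-d_2}{d_1+d_2},\qquad \bar d=\frac{2d_1d_2}{d_1+d_2}=(1-\beta)d_1=(1+\beta)d_2 ,
\end{equation}
and define
\begin{equation}\label{mp}
m=(1-\beta)c_1+(1+\beta)c_2+\sum_{z_i=0}c_i,\qquad p=\bar d(c_1+c_2)+\sum_{z_i=0}d_ic_i .
\end{equation}
For every admissible network,
\begin{equation}\label{Kohl}
\pa_tm=\Delta p+\bar d\,\dv(\rho\nabla\Phi),\qquad
\rho\nabla\Phi=-\dv\big(\nabla\Phi\otimes\nabla\Phi-\tfrac12|\nabla\Phi|^2I\big).
\end{equation}
This is a version of Kohlrausch's regulating function \cite{Koh}. Without the last term, $\pa_tm=\Delta p$ is the identity on which $(iii)$ rests. So the usual electroneutral approximation cannot produce the singularity, and the Maxwell stress has to do the work. For radial fields this stress has the wrong sign; see Remark~\ref{rem:radial}.

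A field tangent to spheres has the right sign. In Section~\ref{S2} we generate such a field from a rapidly oscillating salt concentration in a spherical shell. This gives a self-similar profile which satisfies the balances of mass and charge, but not yet the individual equations. In Section~\ref{S3} we show that these two balances are the only constraints: an admissible network can supply the missing production terms. Sections~\ref{S4} and~\ref{S5} pass from the exact self-similar solution to solutions of finite mass.

Since the electric force of the profile is not a gradient, it also sets the solvent in motion. Consider, on $\R^3$, the Navier--Stokes--Nernst--Planck--Poisson system
\begin{equation}\label{NS}
\left.
\begin{aligned}
&\pa_tc_i+u\cdot\nabla c_i-d_i\dv(\nabla c_i+z_ic_i\nabla\Phi)=f_i(c),\qquad\nabla\Phi=\cE\rho,\\
&\pa_tu+u\cdot\nabla u-\nu\Delta u+\nabla\pi=-K\rho\nabla\Phi,\qquad\dv u=0 ;
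\end{aligned}
\ \right\}
\end{equation}
see \cite{BFS,CIL,FS} for the model. There is no external force. The free energy plus $\frac1{2K}\int|u|^2$ is nonincreasing.

\begin{theorem}\label{th2}
Let $d_1,d_2>0$ with $d_1\ne d_2$. There is $\varepsilon_0>0$ such that the following holds whenever $\nu>0$ and $0<K\le\varepsilon_0\min\{\nu,\sqrt\nu\}$. For suitable neutral species and a suitable admissible network, \eqref{NS} has a smooth solution on $[0,1)\times\R^3$ of finite mass and energy, with $c_i\ge0$ and with initial data in $C_c^\infty$. It satisfies \eqref{asym} with $T=1$, $x_0=0$ and some $V_i\asymp w$. Moreover, for a smooth vector field $v\not\equiv0$,
\[
\lim_{t\to1}\ \sup_x\Big|\sqrt{1-t}\;u(t,x)-v\Big(\frac x{\sqrt{1-t}}\Big)\Big|=0 .
\]
In particular $\|u(t)\|_{L^\infty}\asymp(1-t)^{-1/2}$ as $t\to1$.
\end{theorem}

For the Navier--Stokes equations alone, Leray's self-similar profiles are ruled out by \cite{NRS,Tsai}.

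\begin{remark}
We comment on the scope of the results.
\begin{enumerate}[label=$(\roman*)$]
\item The ions are prescribed, and they are only created and destroyed in pairs. The neutral species and the network are constructed for the purpose. The neutral species are numerous, and they have two diffusivities whose ratio is large.
\item The proof of Theorem~\ref{th1} gives $c\in L^2((0,T)\times\Omega)$. Thus blow-up occurs within the class of integrable production terms proposed in \cite[Remark 1]{BFPR}.
\item We do not settle the case $d_1=d_2$, and we do not claim that the singularities are stable. Global regularity for three or more ions with constant diffusivities and no reactions remains open.
\end{enumerate}
\end{remark}

\begin{remark}
Several ideas are borrowed. Choosing a singular solution first and the nonlinearity afterwards goes back to Pierre and Schmitt \cite{PS}; see also Tao \cite{Tao}. Producing a prescribed quadratic stress from fast oscillations is Nash's idea of corrugation. Emulating given kinetics by bimolecular reactions with fuel and short-lived intermediates is standard in chemical computing \cite{SSW,DQOP,CW}. In our setting the fuel cannot be held constant, since it has to blow up as well. Correcting finitely many unstable modes through the initial data is a familiar device; see for instance \cite{BK,CRS}.
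\end{remark}

\section{An approximate profile.}\label{S2}

Let $y=x/\sqrt{T-t}$. The functions $c=(T-t)^{-1}V(y)$ and $u=(T-t)^{-1/2}v(y)$ solve \eqref{NS} if, with $\rho=V_1-V_2$ and $\nabla\Psi=\cE\rho$,
\begin{align}
R_i(V):=\Lambda V_i-d_i\dv(\nabla V_i+z_iV_i\nabla\Psi)&=f_i(V)-\dv(V_iv),\label{profc}\\
\tfrac12(v+y\cdot\nabla v)-\nu\Delta v&=\mathbb P\dv(K\nabla\Psi\otimes\nabla\Psi-v\otimes v).\label{profu}
\end{align}
System \eqref{NPP} corresponds to $K=0$ and $v=0$.

We identify $\R^3$ with the open unit ball $B$ through $\omega=y/\jy$. Let $\cC$ and $\cC^1$ be the spaces of functions of $y$ which, as functions of $\omega$, belong to $C(\overline B)$ and $C^1(\overline B)$. We have $w=1-|\omega|^2$, $y\cdot\nabla\omega=w\omega$, $\Lambda w=w^2$ and $\pa_i\omega_j=\sqrt w\,(\delta_{ij}-\omega_i\omega_j)$. Therefore
\begin{equation}\label{alg}
\Lambda(w\varphi(\omega)),\ \Delta(w\varphi(\omega))\in w^2C^\infty(\overline B)\qquad\text{for }\varphi\in C^\infty(\overline B).
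\end{equation}

\begin{lemma}\label{lem:kin}
Let $d_1\ne d_2$. There are $d_0,d_3>0$ and smooth functions $\bar V_0,\dots,\bar V_3\asymp w$ in $w\,\cC^1$ whose residuals $R_i=R_i(\bar V)$ belong to $w^2\cC^1$ and satisfy
\begin{equation}\label{bal}
R_1=R_2,\qquad R_0+R_1+R_2+R_3=0 .
\end{equation}
Moreover, the field $\rho\nabla\Psi$ of $\bar V$ is not a gradient.
\end{lemma}

\begin{proof}
We use as unknowns $\sigma=d_1\bar V_1+d_2\bar V_2$ and $a=e^{-\Psi/\beta}$. Then $\rho=\beta\Delta\log a$ and
\begin{equation}\label{ions}
\bar V_1=\frac{\sigma+d_2\rho}{d_1+d_2},\qquad\bar V_2=\frac{\sigma-d_1\rho}{d_1+d_2},\qquad d_1\bar V_1-d_2\bar V_2=\beta\sigma+\bar d\rho .
\end{equation}
Since $\Lambda\Delta=\Delta(\frac12y\cdot\nabla)$, the equation $R_1=R_2$ becomes
\begin{equation}\label{charge}
\dv\Big(a\nabla\frac\sigma a\Big)=\Delta b,\qquad b=\big(\tfrac12y\cdot\nabla-\bar d\Delta\big)\log a .
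\end{equation}
Our $\nabla\Psi$ will tend to zero at infinity, so that $\nabla\Psi=\cE\rho$ by Liouville's theorem. Let $k$ be a large parameter. Implicit constants do not depend on $k$ until $k$ is fixed in Step 3.

\step{Step 1: a radial solution of \eqref{charge}.}
Fix smooth functions $\chi,\eta$ of $r$ such that $0\le\chi\le1$, $\chi=0$ on $[2,5]$, $\chi=1$ outside $(1,6)$, $\eta=0$ on $[0,6]$, and $\eta=\log r$ on $[7,\infty)$. Put
\[
\log a_0=-3\chi\log k-\alpha\eta,\qquad\alpha=\frac{2k}{k+2\bar d}\in(1,2),
\]
and let $b_0$ be the corresponding function $b$. For $r\ge7$ we have $a_0=k^{-3}r^{-\alpha}$ and $b_0'=-2\bar d\alpha r^{-3}$. By the choice of $\alpha$, the function $\sigma_0=kr^{-2}$ solves
\begin{equation}\label{radial}
a_0(\sigma_0/a_0)'=b_0'
\end{equation}
for $r\ge7$. We extend $\sigma_0$ to $r\le7$ by this equation. There $|b_0'|\lesssim\log k$ and $1/a_0\lesssim k^3$, so that
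\[
\sigma_0/a_0=7^{\alpha-2}k^4+O(k^3\log k)\asymp k^4\qquad\text{for }r\le7 .
\]
Both $a_0$ and $\sigma_0$ are constant on $[0,1]$ and on $[2,5]$, and $a_0=1$ on $[2,5]$.

\step{Step 2: a tangential field.}
Let $H$ be a nonconstant smooth function on the unit sphere which is invariant under the full icosahedral group. Recall that this group has no invariant spherical harmonics of degrees $1,\dots,5$. Fix $\zeta\in C_c^\infty((3,4))$ with $0\le\zeta\le1$ and $\zeta\not\equiv0$. Set
\[
a=a_0e^\psi,\qquad\psi=\zeta(r)\cos\big(kH(y/r)\big),\qquad\sigma=a\Big(\frac{\sigma_0}{a_0}+\varphi\Big).
\]
The function $b_0$ vanishes on the support of $\psi$. By \eqref{radial}, equation \eqref{charge} thus reduces to
\begin{equation}\label{phi}
\dv(a\nabla\varphi)=\Delta b_1,\qquad b_1=\big(\tfrac12y\cdot\nabla-\bar d\Delta\big)\psi .
\end{equation}
Here $b_1$ is supported in $\{3<r<4\}$ and $|\nabla b_1|\lesssim k^3$.

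The Riesz representation theorem gives a smooth solution of \eqref{phi} with $\int a|\nabla\varphi|^2\lesssim k^6$, unique up to a constant. For $r\ge4$ the weight $a$ is radial and the flux of $a\nabla\varphi$ through spheres vanishes. So the spherical mean of $\varphi$ is constant there, and we normalize it to zero. By uniqueness, $\varphi$ is icosahedrally invariant.

On $\{2<r<5\}$ we have $e^{-1}\le a\le e$. Poincar\'e's inequality and local boundedness \cite[Theorem 8.17]{GT} give $|\varphi|\lesssim k^3$ on $\{5/2\le r\le9/2\}$. For $r\ge7$, expand $\varphi$ in spherical harmonics. Only degrees $\ell\ge6$ occur. Finite energy selects the radial factors $r^{-s}$ with $s>0$ and $s(s+\alpha-1)=\ell(\ell+1)$, and these satisfy $s\ge\ell$. Hence $\varphi\to0$ at infinity, and the maximum principle gives $|\varphi|\lesssim k^3$ everywhere. The expansion then gives $|\nabla^j\varphi|\le C_jk^3r^{-6-j}$ for $r\ge8$. Consequently
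\begin{equation}\label{sigma}
\sigma\asymp k^4a\gtrsim k\quad(r\le8),\qquad\sigma=kr^{-2}+O(r^{-7})\quad(r\ge8).
\end{equation}
Here and below, remainders $O(r^{-7})$ gain a factor $r^{-1}$ with each derivative.

We have $|\rho|\lesssim k^2$ on $\{3<r<4\}$, where $\sigma\asymp k^4$, and $|\rho|\lesssim w\log k$ elsewhere. Thus $|\rho|/\sigma\to0$ uniformly as $k\to\infty$. By \eqref{ions} and \eqref{sigma},
\begin{equation}\label{small}
\bar V_1\asymp\bar V_2\asymp\sigma\ \text{ on }\R^3,\qquad\sigma\asymp kw\ \text{ on }\{r\le1\}\cup\{r\ge8\}.
\end{equation}

\step{Step 3: the mass balance.}
Define $m,p$ by \eqref{mp} with $\bar V$ in place of $c$. Given $R_1=R_2$, the second equation in \eqref{bal} is equivalent to
\begin{equation}\label{mass}
\Lambda m=\Delta(p-\Pi),\qquad\Pi=\bar d\;G*\dv(\rho\nabla\Psi).
\end{equation}
For $r\ge7$ we have $\rho\nabla\Psi=-\alpha^2\beta^2y/r^4$. So the spherical mean of $\Pi$ is a multiple of $r^{-2}$ there. The rest of $\Pi$ is harmonic there, decaying and invariant, hence $O(r^{-7})$.

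The field $\nabla\Psi$ vanishes near $0$. Integrating by parts twice, with the stress in \eqref{Kohl}, we find
\begin{equation}\label{gain}
\Pi(0)=-\bar d\int\nabla^2G(\nabla\Psi,\nabla\Psi)=\frac{\bar d}{4\pi}\int\frac{|\nabla\Psi|^2-3(\pa_r\Psi)^2}{r^3}\,dy .
\end{equation}
The radial derivative contributes $O(\log^2k)$. The tangential derivatives contribute a fixed positive multiple of $k^2\int_{S^2}\sin^2(kH)|\nabla H|^2$, and this integral tends to $\frac12\int_{S^2}|\nabla H|^2$. Hence $A:=\Pi(0)\asymp k^2$. By \eqref{small} we can now fix $k$ so large that
\begin{equation}\label{ionsmall}
\max\{2,\bar d\}\,(\bar V_1+\bar V_2)\le\tfrac14Aw\qquad\text{on }\{r\le1\}\cup\{r\ge8\}.
\end{equation}

For radial $h$ one has $\Lambda\dv(yh)=\Delta(\frac12r^2h)$. Take parameters $\Gamma>0$ and $M\ge1$, and put $w_M=(1+r^2/M^2)^{-1}\ge w$. Then \eqref{mass} is solved by
\[
h=Aw+\Gamma w^{3/2}w_M^{1/2},\qquad m=\dv(yh),\qquad p=\Pi+\tfrac12(r^2h-A).
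\]
A direct computation gives
\begin{align*}
m&=A(w+2w^2)+\Gamma w^{3/2}w_M^{1/2}\Big(3w-\frac{r^2}{M^2}w_M\Big)\ \ge\ \Big(A-\frac\Gamma M\Big)w+3\Gamma w^3,\\
p&=\Pi-\tfrac12Aw+\tfrac12\Gamma r^2w^{3/2}w_M^{1/2}\ \ge\ \Pi-\tfrac12Aw+\tfrac12\Gamma r^2w^2 .
\end{align*}
Let $M=\max\{1,2\Gamma/A\}$. The parts of $m$ and $p$ to be carried by the neutral species are
\[
m_*=m-(1-\beta)\bar V_1-(1+\beta)\bar V_2,\qquad p_*=p-\bar d(\bar V_1+\bar V_2).
\]
By \eqref{ionsmall}, $m_*\ge Aw/4$ outside $\{1<r<8\}$. Inside this annulus the same bound holds for large $\Gamma$. Next, \eqref{ionsmall} gives $p_*(0)\ge A/4$. Hence $p_*\ge A/8$ on a ball $\{r\le r_0\}$ which does not depend on $\Gamma$. Outside this ball $r^2w^2\gtrsim w$, while $\Pi,\bar V_1,\bar V_2$ are $O(w)$, so $p_*\gtrsim w$ for large $\Gamma$. We fix such a $\Gamma$ and obtain $m_*\asymp p_*\asymp w$.

Choose $0<d_0<\inf(p_*/m_*)$ and $d_3>\sup(p_*/m_*)$. The equations
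\[
\bar V_0+\bar V_3=m_*,\qquad d_0\bar V_0+d_3\bar V_3=p_*
\]
then define $\bar V_0,\bar V_3\asymp w$, and \eqref{bal} holds.

\step{Step 4: the remaining assertions.}
For large $r$, each $\bar V_i$ is $w$ times a smooth function of $w$, plus $O(r^{-7})$, and $\nabla\Psi=\alpha\beta y/r^2$. So $\bar V_i/w$ and $R_i/w^2$ are smooth functions of $w$, up to remainders which are $O(r^{-3})$ and have gradients $O(r^{-4})$. Since $|\pa y/\pa\omega|\lesssim r^3$, these functions belong to $\cC^1$.

Finally, suppose that $\rho\nabla\Psi$ is a gradient. Then $\nabla\Pi=-\bar d\rho\nabla\Psi$. For large $k$ there is a ray on which $\cos(kH)=0$, and on this ray $\pa_r\Psi=0$ for $3<r<4$. Integration along the ray gives $|\Pi(0)|\lesssim\log^2k$, with a constant independent of $k$. This contradicts $\Pi(0)\asymp k^2$ if $k$ was fixed large enough.
\end{proof}

\begin{remark}\label{rem:radial}
For two ions and any admissible network, \eqref{NPP} has no smooth radial profile with $V_i\asymp w$. Indeed, such a profile satisfies \eqref{mass}. Write $m=\dv(yh)$ with $h$ smooth and radial; then $r^2h\gtrsim1$ for large $r$. The function $p-\Pi-\frac12r^2h$ is radial and harmonic, hence constant. Thus $p(0)=\Pi(0)-\frac12\lim_{r\to\infty}r^2h$. Formula \eqref{gain} still holds, because $\nabla\Psi(0)=0$, and it gives $\Pi(0)\le0$. So $p(0)<0$, which is absurd.
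\end{remark}

\section{The reaction network.}\label{S3}

\begin{proposition}\label{prop}
Let $d_1\ne d_2$. There is $\varepsilon_0>0$ such that, for $\nu>0$ and $0\le K\le\varepsilon_0\min\{\nu,\sqrt\nu\}$, there are neutral species and an admissible network for which \eqref{profc}--\eqref{profu} has a smooth solution with $V_i\asymp w$, $\dv v=0$ and $|v|\lesssim\jy^{-1}$. We have $v\equiv0$ if and only if $K=0$.
\end{proposition}

We work in the space $\cY=w\,\cC$, normed by $\sup|V|/w$. Error terms lie in the space $\cW$ of pairs $e=(e^0,e^1)$, where $e^0\in w^2\cC$ and $e^1$ is a continuous vector field with $|e^1|\lesssim w^{3/2}$. Such a pair stands for $e^0+\dv e^1$. By Lemma~\ref{lem:G} in the Appendix, $\cG_i=(\Lambda-d_i\Delta)^{-1}$ is compact from $\cW$ to $\cY$. Note also that $|\cE\rho|\lesssim\jy^{-1}\|\rho\|_\cY$.

\step{Recording the position in the composition.}
Let $\beta_1,\dots,\beta_4$ be the barycentric coordinates with respect to a tetrahedron which contains $\overline B$ in its interior. We add neutral species $X_4,\dots,X_7$ with diffusivity $d_0$ and profiles $\bar V_{3+l}=\delta_0w\,\beta_l(\omega)$, and we replace $\bar V_0$ by $\bar V_0-\delta_0w$. Here $\delta_0>0$ is small. By \eqref{alg}, all conclusions of Lemma~\ref{lem:kin} remain true for these eight \emph{principal} species, with $\sum_{i=0}^7R_i=0$. Put
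\[
\vartheta(c)=\frac{(c_4,c_5,c_6,c_7)}{c_4+c_5+c_6+c_7}\in\Sigma ,
\]
where $\Sigma$ is the standard simplex. Then $\vartheta(\bar V)$ is an affine embedding of $\overline B$ into $\Sigma$.

Let $\mathbf e_0,\dots,\mathbf e_7$ be the standard basis of $\R^8$ and let $J=\{1,3,4,5,6,7\}$. Define
\[
s_1=\mathbf e_1+\mathbf e_2-2\mathbf e_0,\quad D_1(c)=c_1c_2,\qquad s_j=\mathbf e_j-\mathbf e_0,\quad D_j(c)=c_jc_0\quad(j\ge3).
\]
The two balances say that $R(\bar V)=\sum_{j\in J}r_js_j$ with $r_j\in w^2\cC^1$. Fix $\kappa_0>0$ so large that $r_j+\kappa_0D_j(\bar V)\gtrsim w^2$ for all $j$. Then there are positive functions $\bar g_j\in C^1(\Sigma)$ with $r_j+\kappa_0D_j(\bar V)=\bar V_0^2\,\bar g_j(\vartheta(\bar V))$. In other words, $R(\bar V)=f^{\bar g}(\bar V)$, where
\begin{equation}\label{fg}
f^g(c)=\sum_{j\in J}\Big(c_0^2\,g_j(\vartheta(c))-\kappa_0D_j(c)\Big)s_j .
\end{equation}
These kinetics are not of mass-action type. We first show that the profile survives arbitrary small errors, provided $g$ may be adjusted.

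\begin{lemma}\label{lem:robust}
There are $\delta>0$ and a continuous map $e\mapsto(V,g)$ from the closed ball of radius $\delta$ in $\cW^8$ into $\cY^8\times C(\Sigma)^J$, with relatively compact range, such that
\[
R(V)=f^g(V)+e .
\]
Uniformly in $e$ we have $V_i\asymp w$ and $g_j\asymp1$. The field $\rho\nabla\Psi$ of $V$ is not a gradient.
\end{lemma}

\begin{proof}
The equation reads $V-\cT(V,g)=(\cG_ie_i)_i$, where
\[
\cT(V,g)_i=\cG_i\big[d_iz_i\dv(V_i\,\cE\rho)+f^g_i(V)\big].
\]
The map $\cT$ is of class $C^1$ near $(\bar V,\bar g)$ in $\cY^8\times C^1(\Sigma)^J$, and $\cT(\bar V,\bar g)=\bar V$. The operator $\mathcal L=I-\pa_V\cT(\bar V,\bar g)$ is the identity minus a compact operator. We claim that the ranges of $\mathcal L$ and $\pa_g\cT(\bar V,\bar g)$ together span $\cY^8$. Since $\mathcal L$ is Fredholm, it suffices to show that a functional $\ell=(\ell_i)$ which annihilates both ranges is zero.

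By Lemma~\ref{lem:G}, $\phi_i=\ell_i\circ\cG_i$ is a measure on $\R^3$ with $\int\jy^{-5/2}d|\phi_i|<\infty$. Variations of $g$ produce every source $\varphi s_j$ with $\varphi\in C_c^\infty$. Hence
\[
\phi_j=\phi_0\quad(j\ge3),\qquad\phi_1+\phi_2=2\phi_0 .
\]
The derivative of $f^{\bar g}$ takes values in the span of the $s_j$, so it drops out of $\ell\circ\mathcal L$. Varying only $V_0$, which does not affect the drift terms, we get $\ell_0=0$. Thus $\phi_j=0$ for the neutral species, and $\phi:=\phi_1=-\phi_2$.

Next we apply $\ell\circ\mathcal L$ to $\varphi(\mathbf e_1+\mathbf e_2)$ with $\varphi\in C_c^\infty$. This variation leaves $\rho$ unchanged. Since $\ell_i(\varphi)=\int(\Lambda-d_i\Delta)\varphi\,d\phi_i$, we obtain
\[
\int\big[(d_2-d_1)\Delta\varphi-(d_1+d_2)\dv(\varphi\nabla\Psi)\big]\,d\phi=0 ,
\]
where $\Psi$ is the potential of $\bar V$. That is, $\beta\Delta\phi=\nabla\Psi\cdot\nabla\phi$. Because $\beta\ne0$, the measure $\phi$ is a smooth function. As $|\nabla\Psi|\lesssim\jy^{-1}$, the local maximum principle \cite[Theorem 9.20]{GT} on the ball with centre $y$ and radius $|y|/2$ gives $|\phi(y)|\lesssim|y|^{-3+5/2}$. So $\phi\to0$ at infinity, and $\phi=0$ by the maximum principle.

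All $\phi_i$ therefore vanish. By Lemma~\ref{lem:G} and approximation with test functions, $\ell_i\circ\cG_i=0$ on $\cW$. Hence $\ell=\ell\circ\pa_V\cT=0$, which proves the claim.

Restrict $V-\bar V$ to a closed complement of $\ker\mathcal L$. Restrict $g-\bar g$ to a finite-dimensional space which $\pa_g\cT$ maps bijectively onto a complement of the range of $\mathcal L$. The inverse function theorem then solves $V-\cT(V,g)=E$ for small $E\in\cY^8$, continuously in $E$. We take $E=(\cG_ie_i)_i$, which ranges over a relatively compact set. The last assertions of the lemma are open conditions on $(V,g)$, so they hold for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $\mathcal K$ be the closure of the range in Lemma~\ref{lem:robust}. Fix a constant $g_*$ larger than $\sup_\Sigma\sum_jg_j$ for all $g$ occurring in $\mathcal K$.

\step{Step 1: the reactions.}
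Let $L,n$ be integers and let $\kappa>0$. We introduce the \emph{auxiliary} species $W$, $H_1,\dots,H_L$, and $Y_\alpha$ for multi-indices $\alpha\in\mathbb N_0^4$ with $|\alpha|\le n$. All of them are neutral and have diffusivity $d_0$. We write $H_0=X_0$, and we denote by $\epsilon_l$ the unit multi-indices. The forward reactions and their rate constants are as follows:
\[
\begin{array}{llll}
\rm(a)&X_1+X_2\to2X_0,\quad X_j+X_0\to2X_0&\kappa_0&(3\le j\le7),\\[2pt]
\rm(b)&2X_0\to H_L+W&g_*/L,&\\[2pt]
\rm(c)&H_l+X_0\to H_{l-1}+Y_0&\kappa&(1\le l\le L),\\[2pt]
\rm(d)&Y_\alpha+X_{3+l}\to Y_{\alpha+\epsilon_l}+X_{3+l}&\kappa&(|\alpha|<n,\ 1\le l\le4),\\[2pt]
\rm(e)&Y_\alpha+X_0\to X_1+X_2&\kappa g_1(\alpha/n)/g_*&(|\alpha|=n),\\[2pt]
&Y_\alpha+X_0\to X_j+X_0&\kappa g_j(\alpha/n)/g_*&(|\alpha|=n,\ 3\le j\le7),\\[2pt]
&Y_\alpha+X_0\to2X_0&\kappa\big(1-\sum_jg_j(\alpha/n)/g_*\big)&(|\alpha|=n).
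\end{array}
\]
In words, one molecule of waste $W$ pays for the activation of $L$ molecules $Y_0$. Each of these samples the local composition $n$ times and then chooses its product.

For $\theta>0$ we assign the standard chemical potentials
\begin{gather*}
\mu(X_0)=0,\qquad\mu(X_i)=\theta\quad(1\le i\le7),\qquad\mu(Y_\alpha)=(n+3-|\alpha|)\theta,\\
\mu(H_l)=l(n+4)\theta,\qquad\mu(W)=-\big(L(n+4)+1\big)\theta .
\end{gather*}
Every forward reaction conserves charge and lowers the sum of the $\mu$'s by at least $\theta$. Adding the reverse reactions prescribed by \eqref{rate} gives an admissible network. Its reverse rate constants are at most $e^{-\theta}$ times the forward ones.

\step{Step 2: the effect of the forward reactions.}
For the moment we ignore the reverse reactions and the velocity. Let $(V,g)\in\mathcal K$. The profile equations of the auxiliary species form a triangular linear system. For $W$ the equation is $(\Lambda-d_0\Delta)W=g_*V_0^2/L$. The maximum principle and \eqref{alg} give $W\asymp w$. Every other auxiliary profile $Z$ solves
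\begin{equation}\label{aux}
(\Lambda-d_0\Delta+\kappa\varrho)Z=I .
\end{equation}
Here $\varrho$ is $V_0$ or $V_4+\dots+V_7$, and $I$ is the inflow from the preceding species.

By Lemma~\ref{lem:fast}, the outflow $\kappa\varrho Z$ of each species approaches its inflow as $\kappa\to\infty$. The convergence holds in $w^2\cC$, uniformly on $\mathcal K$. By induction along the chain, each reaction in (c) runs in the limit at the rate $g_*V_0^2/L$, and the flow through $Y_\alpha$ tends to
\[
g_*V_0^2\;\frac{|\alpha|!}{\alpha!}\;\vartheta(V)^\alpha .
\]
In particular $Z\gtrsim w$ for each fixed large $\kappa$, uniformly on $\mathcal K$.

In the limit, the reactions (e) which produce $X_j$ run at the total rate $V_0^2\,(B_ng_j)(\vartheta(V))$, where
\[
(B_ng_j)(\vartheta)=\sum_{|\alpha|=n}\frac{n!}{\alpha!}\,\vartheta^\alpha g_j(\alpha/n)
\]
is the Bernstein polynomial. Reactions (b) and (c) together consume $X_0$ at the rate $(1+1/L)g_*V_0^2$. Reactions (d) do not change the principal species. So the production of the principal species tends to
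\[
f^{B_ng}(V)-\frac{g_*}L\,V_0^2\,\mathbf e_0 .
\]
Bernstein polynomials converge uniformly on compact subsets of $C(\Sigma)$. We can therefore fix $n$ and $L$, and then $\kappa$, so that the production of the principal species differs from $f^g(V)$ by at most $\delta/2$ in $\cW^8$, for all $(V,g)\in\mathcal K$.

\step{Step 3: the fixed point.}
Let $e$ be as in Lemma~\ref{lem:robust}, with the corresponding $(V,g)$. Let $e'$ be a vector of elements of $\cW$, one for each auxiliary species, with $\|e'\|\le\delta'$. We solve the triangular system of Step 2 with $e'$ added to the right-hand sides, and call the solution $Z$. By Lemmas~\ref{lem:G} and~\ref{lem:fast}, $Z$ depends continuously on $(e,e')$ and ranges over a relatively compact set. It differs from the solution for $e'=0$ by $O(\delta')$. We fix $\delta'$ so small that all components of $Z$ remain $\asymp w$ and the error in Step 2 is at most $3\delta/4$. Let $v$ be the solution of \eqref{profu} given by Lemma~\ref{lem:v}, so that $|v|\lesssim K\nu^{-1/2}\jy^{-1}$.

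Now define a new pair $(\tilde e,\tilde e')$ as follows.
\begin{itemize}
\item $\tilde e$ is the production of the principal species by the full reversible network at $(V,Z)$, minus $f^g(V)$, minus $\dv(Vv)$.
\item $\tilde e'$ is the production of the auxiliary species by the reverse reactions at $(V,Z)$, minus $\dv(Zv)$.
\end{itemize}
Then
\[
\|\tilde e\|\le\tfrac34\delta+C(e^{-\theta}+K\nu^{-1/2}),\qquad\|\tilde e'\|\le C(e^{-\theta}+K\nu^{-1/2}),
\]
where $C$ does not depend on $\theta$, $K$ or $\nu$. For large $\theta$ and small $\varepsilon_0$, the map $(e,e')\mapsto(\tilde e,\tilde e')$ sends the product of the two balls into itself. It is continuous and compact, so it has a fixed point by Schauder's theorem.

At the fixed point, $g$ determines the rate constants in (e), and $(V,Z,v)$ solves \eqref{profc}--\eqref{profu} for the resulting network. Smoothness follows by elliptic regularity. If $K=0$, then $v=0$. If $K>0$, then $v\not\equiv0$, because $\rho\nabla\Psi$ is not a gradient.
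\end{proof}

\section{Proof of Theorem \ref{th1}.}\label{S4}

Steps 1 and 2 below serve for both theorems. For Theorem~\ref{th1} we take $K=0$ and omit the component $u$ throughout.

Let $\bar q=(\bar c,\bar u)$ be the self-similar solution with $T=1$ given by Proposition~\ref{prop}. With $\la=\la(t,x)=(1-t+|x|^2)^{1/2}$, we have
\[
\bar c_i\asymp\la^{-2},\qquad|\bar u|+|\cE\bar\rho|\lesssim\la^{-1}.
\]
On $\R^3$ the mild form of the equations for $q=(c,u)$ is
\begin{equation}\label{mild}
q=Sq(0)+\cD\cB(q,q),
\end{equation}
and $\bar q$ satisfies it. Here $S$ consists of the heat semigroups, and
\[
\cD(g,F,M)(t)=\int_0^t\Big(\big(e^{d_i(t-s)\Delta}(g_i+\dv F_i)\big)_i,\ e^{\nu(t-s)\Delta}\mathbb P\dv M\Big)\,ds .
\]
The symmetric bilinear map $\cB$ is determined by $\cB(q,q)=(g,F,M)$ with
\[
g=f(c),\qquad F_i=c_i(d_iz_i\cE\rho-u),\qquad M=K\cE\rho\otimes\cE\rho-u\otimes u .
\]

\step{Step 1: weighted estimates.}
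For $0<\gamma<1/4$, let $\cZ$ be the space of measurable $q$ on $[0,1)\times\R^3$ with finite norm
\[
\|q\|=\sup\,(1-t)^\gamma\big(\la^{3/2}|c|+\la^{1/2}|u|\big).
\]
We call
\[
\sup\,(1-t)^\gamma\Big[(1-t)\la^{3/2}|g|+(1-t)^{1/2}\big(\la^{3/2}|F|+\la^{1/2}|M|\big)\Big]
\]
the \emph{size} of the triple $(g,F,M)$.

We use three elementary facts.
\begin{itemize}
\item For $1<b<3$, the convolution of $|x|^{-2}$ with $\la^{-b}$ is $O(\la^{1-b})$.
\item For $s<t<1$ and $b\ge0$, a Gaussian of variance $O(t-s)$ maps $\la(s,\cdot)^{-b}$ to a function which is $O(\la(s,\cdot)^{-b})$. The reason is that $\la(s,x)\le\la(s,x')(1+|x-x'|/\sqrt{1-s})$. Its gradient costs an additional factor $(t-s)^{-1/2}$.
\item By \eqref{oseen}, the bound for the gradient also holds for $e^{\nu(t-s)\Delta}\mathbb P\dv$ if $b<3$.
\end{itemize}
Since $\la(s,x)\ge\la(t,x)$ and
\[
\int_0^t\Big[(1-s)^{-\gamma-1}+(t-s)^{-1/2}(1-s)^{-\gamma-1/2}\Big]ds\lesssim(1-t)^{-\gamma},
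\]
the norm of $\cD(g,F,M)$ is bounded by a multiple of the size of $(g,F,M)$. Because $\la\ge\sqrt{1-t}$ and $\gamma<1/4$, the size of $\cB(q,q')$ is $O(\|q\|\|q'\|)$. The triple $(g,F,M)=\cB(\bar q,q)$ satisfies the better bound
\begin{equation}\label{linbd}
\la^{7/2}|g|+\la^{5/2}|F|+\la^{3/2}|M|\lesssim(1-t)^{-\gamma}\|q\| ,
\end{equation}
so its size is $O(\|q\|)$.

\step{Step 2: the linearized problem.}

\begin{lemma}\label{lem:lin}
There are $\gamma\in(0,1/4)$, a finite-dimensional space $\mathcal F$ of $C_c^\infty$ data with divergence-free velocity, and a bounded linear map $h\mapsto(q[h],q_0[h])$ from $\cZ$ to $\cZ\times\mathcal F$ such that
\begin{equation}\label{lin}
q=Sq_0+2\cD\cB(\bar q,q)+h .
\end{equation}
\end{lemma}

\begin{proof}
The difference $q-h=(c',u')$ has to solve the linearized system with initial value $q_0$ and forcing $2\cB(\bar q,h)$. Put $s=-\log(1-t)$ and
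\[
Q(s,y)=(e^{-s}c',\,e^{-s/2}u')(1-e^{-s},\,e^{-s/2}y).
\]
Let $\cX$ be the space of continuous pairs $(c,u)$ with $\dv u=0$ for which $\jy^{3/2}|c|+\jy^{1/2}|u|$ tends to zero at infinity, normed by the supremum of this expression. Compactly supported smooth data are dense in $\cX$; for $u$, mollify and cut off a vector potential. We have $\|q-h\|=\sup_se^{(1/4-\gamma)s}\|Q(s)\|_\cX$.

In these variables the linearized system is autonomous. By Step 1 and Picard iteration it is well posed in $\cX$. Let $\cM$ be its time-one map, and let $\cM_0$ be that of the free heat flow. From $\langle e^{-s/2}y\rangle^{-b}\le e^{bs/2}\jy^{-b}$ we get $\|\cM_0^j\|\lesssim e^{-j/4}$. The difference $\cM-\cM_0$ is a Duhamel integral. On bounded subsets of $\cX$ it is uniformly H\"older continuous in $y$ and, as in \eqref{linbd}, it gains a factor $\jy^{-1}$. Hence it is compact, and the essential spectral radius of $\cM$ is at most $e^{-1/4}$.

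Choose $\gamma$ so that the circle of radius $\varsigma=e^{\gamma-1/4}$ contains no spectrum of $\cM$. The spectral projection $\mathcal P$ for the exterior of this circle has finite rank. By density there is a space $\mathcal F$ of test data which $\mathcal P$ maps bijectively onto its range.

At integer times we have $Q(j+1)=\cM Q(j)+\eta_j$. By \eqref{linbd}, $\eta_j\in\cX$ and $\|\eta_j\|_\cX\lesssim\varsigma^j\|h\|$. Let $q_0=Q(0)$ be the element of $\mathcal F$ with
\[
\mathcal Pq_0=-\sum_{i\ge0}\cM^{-i-1}\mathcal P\eta_i .
\]
Then
\[
Q(j)=\cM^j(I-\mathcal P)q_0+\sum_{i<j}\cM^{j-1-i}(I-\mathcal P)\eta_i-\sum_{i\ge j}\cM^{j-1-i}\mathcal P\eta_i .
\]
The spectral gap gives $\|Q(j)\|_\cX\lesssim\varsigma^j\|h\|$. The same bound follows between integer times.
\end{proof}

\step{Step 3: comparison of $\Omega$ with the whole space.}
For large $R$ we replace $c(t,x)$ by $R^{-2}c(R^{-2}t,x_0+x/R)$. This leaves \eqref{NPP} invariant and turns $\Omega$ into $\Omega_R=R(\Omega-x_0)$. Fix $\delta>0$ such that the ball of radius $2\delta$ about $x_0$ lies in $\Omega$.

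The rescaled field is $\cE_R\rho+b_R$. Here $|b_R|\lesssim R^{-1}$ comes from $\xi$, and the kernel of $\cE_R$ is the gradient of the Robin Green function of $\Omega_R$. Let $N_R$ be the Neumann heat kernel of $\Omega_R$, and let $N$ be the free heat kernel. We extend all kernels on $\Omega_R$ by zero. The classical bounds for Green functions in smooth domains \cite{Kra,EI}, together with interior regularity, give after scaling the following statements, uniformly in $R$ and for bounded $t$.
\begin{itemize}
\item The kernel of $\cE_R$ is $O(|x-x'|^{-2})$. For $|x|\le\delta R$ and $x'\in\Omega_R$ it differs from $\nabla G(x-x')$ by $O(R^{-2})$.
\item For $j=0,1$ we have $|\nabla_{x'}^jN_R(t,x,x')|\lesssim t^{-(3+j)/2}e^{-|x-x'|^2/Ct}$. For $|x|\le\delta R$, the difference $N_R-N$ obeys the same bounds with the additional factor $\sqrt t/R$.
\end{itemize}
The first item implies
\begin{equation}\label{field}
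|(\cE_R-\cE)\rho|\lesssim R^{1-b}\ \text{ on }\Omega_R,\qquad\text{if }|\rho|\le\la^{-b}\text{ and }b\in\{3/2,2\}.
\end{equation}

Let $S_R$ and $\cD_R$ be defined with $N_R$ in place of $N$, the divergence being moved onto the kernel. They satisfy the estimates of Step 1. The mild form of \eqref{NPP}--\eqref{BC} on $\Omega_R$ is
\begin{equation}\label{mildR}
c=S_Rc(0)+\cD_R\big[\cB(c,c)+(0,F^R(c))\big],\qquad F^R_i(c)=d_iz_ic_i\big((\cE_R-\cE)\rho+b_R\big).
\end{equation}

We look for $c=\bar c+q$ with $c(0)=\bar c(0)+q_0$. Subtracting \eqref{mild} for $\bar c$, we see that \eqref{mildR} holds on $\Omega_R$ if \eqref{lin} holds with $h=\cH(q,q_0)$, where
\begin{align*}
\cH(q,q_0)={}&\mathbf 1_{\Omega_R}\big[(S_R-S)\bar c(0)+(\cD_R-\cD)\cB(\bar c,\bar c)\big]\\
&+(S_R-S)q_0+2(\cD_R-\cD)\cB(\bar c,q)\\
&+\cD_R\big[\cB(q,q)+(0,F^R(\bar c+q))\big].
\end{align*}
We estimate the three lines for $\|q\|\le1$, fixing any norm on $\mathcal F$.

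In the region $|x|\le\delta R$ we use the factor $\sqrt{t-s}/R\le\sqrt{1-s}/R$ in the bound for $N_R-N$. The triple $\sqrt{1-t}\,\cB(\bar c,\bar c)$ has finite size. So the first line contributes $O(R^{-1})$ to the norm, and the second contributes $O(R^{-1}(\|q_0\|+\|q\|))$.

In the region $|x|\ge\delta R$ we have $\la\asymp|x|\gtrsim R$, and we estimate each operator separately. The terms of the first line are $O(\la^{-2})$. By \eqref{linbd}, those of the second line are $O(\la^{-2}(\|q_0\|+\|q\|))$. Compared with the weight $\la^{-3/2}$, this gains a factor $R^{-1/2}$.

In the third line we have $|\bar c+q|\lesssim(1-t)^{-1/4}\la^{-3/2}$. By \eqref{field}, the flux $F^R(\bar c+q)$ has size $O(R^{-1/2})$, and its Lipschitz constant in $q$ is $O(R^{-1/2})$ as well. The term $\cB(q,q)$ was estimated in Step 1.

\step{Step 4: conclusion.}
By Step 3, the map $h\mapsto\cH(q[h],q_0[h])$ has norm $O(R^{-1/2})$ at $h=0$. On the ball $\|h\|\le R^{-1/4}$ its Lipschitz constant is $O(R^{-1/4})$. For large $R$ it therefore has a fixed point in this ball.

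The initial value $\bar c(0)+q_0$ is smooth. It is positive for large $R$, because $q_0$ is small and is supported in a fixed ball. The mild solution $c$ is bounded on $[0,t]\times\Omega_R$ for every $t<1$. By parabolic and elliptic regularity \cite{LSU,GT}, it is smooth up to the boundary for $0<t<1$. It is positive by quasi-positivity and the maximum principle. Moreover,
\[
|c-\bar c|\lesssim(1-t)^{-\gamma}\la^{-3/2},\qquad\text{so that}\qquad(1-t)|c-\bar c|\lesssim(1-t)^{1/4-\gamma}\to0 .
\]
We undo the scaling and start the solution at a small positive time. This gives \eqref{asym}, as well as $c\in L^2((0,T)\times\Omega)$.

Finally, for every $r_1>0$, \eqref{asym} gives
\[
\liminf_{t\to T}\int_\Omega c_i^{3/2}\ge\int_{|y|\le r_1}V_i^{3/2}.
\]
The right-hand side tends to infinity with $r_1$, since $V_i\asymp w$. H\"older's inequality covers $p>3/2$.\qed

\section{Proof of Theorem \ref{th2}.}\label{S5}

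We now take $K>0$ in Proposition~\ref{prop} and keep the component $u$. Only the initial data have to be truncated. The field
\[
\mathsf A(x)=\int_0^1s\,\bar u(0,sx)\times x\,ds
\]
is smooth and bounded, and $\operatorname{curl}\mathsf A=\bar u(0)$. Let $\chi_R=\chi_1(\cdot/R)$, where $\chi_1\in C_c^\infty$, $0\le\chi_1\le1$, and $\chi_1=1$ on the unit ball. Put
\[
q_R=\big(\chi_R\,\bar c(0),\ \operatorname{curl}(\chi_R\mathsf A)\big).
\]
The difference $q_R-\bar q(0)$ is supported in $\{|x|\ge R\}$. Its two components are $O(|x|^{-2})$ and $O(|x|^{-1})$, uniformly in $R$. Hence $h_R=S(q_R-\bar q(0))$ satisfies $\|h_R\|\lesssim R^{-1/2}$.

By Step 1 of Section~\ref{S4} and Lemma~\ref{lem:lin}, the equation
\[
h=h_R+\cD\cB(q[h],q[h])
\]
has, for large $R$, a solution with $\|h\|\lesssim R^{-1/2}$. Then $(c,u)=\bar q+q[h]$ solves \eqref{mild} with the initial data $q_R+q_0[h]\in C_c^\infty$. As before, the initial concentrations are nonnegative for large $R$.

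On every interval $[0,t]$ with $t<1$, the functions $c$, $u$ and $\nabla\Phi$ are bounded. So the solution is smooth and $c_i\ge0$. The equations for $c$ can be read as a linear system with bounded coefficients, so $c$ has Gaussian decay. The same reading of the equation for $u$ gives $u\in L^\infty(0,t;L^2)$. Thus mass and energy are finite. Finally,
\[
(1-t)|c-\bar c|+\sqrt{1-t}\,|u-\bar u|\lesssim(1-t)^{1/4-\gamma}\to0 ,
\]
and $v\not\equiv0$ by Proposition~\ref{prop}.\qed

\section{Appendix}

\begin{lemma}\label{lem:G}
Let $d>0$, and let $e^0,e^1$ be continuous and $O(\jy^{-5/2})$. Then
\[
V(y)=\int_0^1\big(e^{d(1-t)\Delta}(e^0+\dv e^1)\big)(\sqrt t\,y)\,dt
\]
is the unique solution of $(\Lambda-d\Delta)V=e^0+\dv e^1$ which tends to zero at infinity. The map $(e^0,e^1)\mapsto V$ is compact from the supremum norm with weight $\jy^{5/2}$ into $\cY$.
\end{lemma}

\begin{proof}
The operator $d\Delta-\Lambda$ generates the semigroup $g\mapsto e^{-s}(e^{d(1-e^{-s})\Delta}g)(e^{-s/2}\,\cdot\,)$. The formula is the integral of this semigroup, with $t=e^{-s}$. Uniqueness follows from the maximum principle.

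For data of norm at most one, the integrand is $O\big((1-t)^{-1/2}(1+tr^2)^{-5/4}\big)$. Hence $|V|\lesssim w$. On bounded sets, $V$ is uniformly H\"older continuous. Let $M\ge1$ and $r^2\ge2M$. The part $t\ge M/r^2$ of the integral contributes $O(M^{-1/4})$ to $r^2V$. The remaining part of $r^2V$ equals
\[
\int_0^M\big(e^{d(1-t/r^2)\Delta}(e^0+\dv e^1)\big)\big(\sqrt t\,y/r\big)\,dt ,
\]
which is uniformly Lipschitz in $(y/r,r^{-2})$. So the functions $V/w$ are equicontinuous on $\overline B$, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

\begin{lemma}\label{lem:fast}
Let $d,\kappa>0$, and let $\varrho\in\cY$ with $\varrho\gtrsim w$. Then $(\Lambda-d\Delta+\kappa\varrho)^{-1}$ is a compact operator from $\cW$ to $\cY$, and it depends continuously on $\varrho$. For $I\in w^2\cC$ and large $\kappa$, the solution of $(\Lambda-d\Delta+\kappa\varrho)Z=I$ satisfies $\|\kappa\varrho Z\|_{w^2\cC}\lesssim\|I\|_{w^2\cC}$. Moreover $\kappa\varrho Z\to I$ in $w^2\cC$ as $\kappa\to\infty$. Both statements hold uniformly on compact sets of such pairs $(\varrho,I)$.
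\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:G}, the Fredholm alternative and the maximum principle. By \eqref{alg}, $(\Lambda-d\Delta+\kappa\varrho)w\gtrsim\kappa w^2$ for large $\kappa$. Using $w$ as a barrier gives the bound.

Given $\varepsilon>0$, choose a polynomial $\varphi(\omega)$ with $|I-\varrho w\varphi|\le\varepsilon w^2$. On a compact set of pairs, finitely many polynomials suffice. By \eqref{alg}, the difference $Z-w\varphi/\kappa$ solves the equation with a right-hand side bounded by $(\varepsilon+C_\varphi/\kappa)w^2$. Hence $\|\kappa\varrho Z-I\|_{w^2\cC}\lesssim\varepsilon+C_\varphi/\kappa$.
\end{proof}

\begin{lemma}\label{lem:v}
Let $\rho$ range over a bounded subset of $\cY$, and let $\nabla\Psi=\cE\rho$. If $K/\nu$ is small enough, then \eqref{profu} has a divergence-free solution with $|v|\lesssim K\nu^{-1/2}\jy^{-1}$. It depends continuously on $\rho$ in the norm $\sup\jy|v|$. The constants do not depend on $\nu$ or $K$.
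\end{lemma}

\begin{proof}
The kernel of $e^{t\Delta}\mathbb P\dv$ is $O((\sqrt t+|y|)^{-4})$. For $0\le b<3$ and $t,\epsilon>0$, put $\la_\epsilon(y)=(\epsilon+|y|^2)^{1/2}$. Splitting the convolution according to whether $\la_\epsilon(y')\ge\la_\epsilon(y)/2$ or not, we obtain
\begin{equation}\label{oseen}
|e^{t\Delta}\mathbb P\dv M|\lesssim t^{-1/2}\la_\epsilon^{-b}\qquad\text{whenever }|M|\le\la_\epsilon^{-b}.
\end{equation}
We solve \eqref{profu} in the form
\[
v(y)=\int_0^1t^{-1/2}\big(e^{\nu(1-t)\Delta}\mathbb P\dv M\big)(\sqrt t\,y)\,dt,\qquad M=K\nabla\Psi\otimes\nabla\Psi-v\otimes v .
\]
Note that
\[
\int_0^1t^{-1/2}(1-t)^{-1/2}(1+tr^2)^{-1}\,dt=\pi\jy^{-1}.
\]
By \eqref{oseen} with $b=2$ and $\epsilon=1$, the right-hand side of the equation for $v$ is bounded by $C\nu^{-1/2}\jy^{-1}\sup\jy^2|M|$. If $K/\nu$ is small, the contraction principle applies on a ball of radius $CK\nu^{-1/2}$.
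\end{proof}

\end{document}
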